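\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\title[The second eigenvalue of the Robin $p$-Laplacian]{A short proof of the isoperimetric inequality for the second eigenvalue of the Robin $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\divergence}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{abstract}
We give a short proof of Kennedy's theorem that, for $1<p<\infty$, the disjoint union of two equal balls is the only minimiser of the second eigenvalue of the Robin $p$-Laplacian among Lipschitz domains of given volume. We estimate the Rayleigh quotient of an arbitrary nonnegative Sobolev function directly, using Young's inequality, the coarea formula and the classical isoperimetric inequality. The Robin Faber--Krahn inequality is a by-product rather than an ingredient, and nothing is needed about the regularity of nodal domains.
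\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $\alpha>0$. This note concerns the Robin problem
\begin{equation}\label{eq:robin}
\begin{aligned}
-\divergence(|\nabla u|^{p-2}\nabla u)&=\lambda|u|^{p-2}u &\quad&\text{in }\Omega,\\
|\nabla u|^{p-2}\frac{\partial u}{\partial\nu}+\alpha|u|^{p-2}u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
on a Lipschitz, possibly disconnected, domain $\Omega\subset\R^N$ with outer unit normal $\nu$. The question is which domains of volume $M$ make the $k$th eigenvalue $\lambda_k(\Omega)$ smallest.

For $k=1$ the answer is the ball. This Faber--Krahn inequality is due to Bossel \cite{Bo} and Daners \cite{Da} for $p=2$, and to Dai and Fu \cite{DF} and Bucur and Daners \cite{BD} for general $p$. For $k=2$ the answer is a pair of equal balls. Kennedy proved this for $p=2$ in \cite{K1}, and for all $p$, with uniqueness, in \cite[Theorem~2.1]{K2}.

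In the Dirichlet case one simply applies the Faber--Krahn inequality to two nodal domains (see \cite[Section~4]{He}). The obstacle here is that these need not be Lipschitz. In \cite{K2} they are approximated from outside by Lipschitz domains. To keep the inequality strict in the limit, a smooth piece of the nodal set is found by Hopf's lemma and elliptic regularity, and an auxiliary mixed problem is introduced. Alternatively, one can appeal to a Faber--Krahn inequality for nonsmooth sets, obtained through the theory of free discontinuity problems by Bucur and Giacomini \cite{BG1,BG2} for $p=2$ (see \cite{BGT} for related results for general $p$).

In Section~\ref{sec:second} we prove Kennedy's theorem without any of these tools, and without assuming any form of the Faber--Krahn inequality. The key is Proposition~\ref{prop:key}, which bounds the Rayleigh quotient of a function $u\ge0$ from below in terms of the volume of $\{u>0\}$. Bounds of this kind are known from \cite{BG1,BG2}; our contribution is a direct proof, which also settles the case of equality.

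That proof grows out of the level set method of \cite{Bo,Da,DF,BD}. From those papers we take the idea of transplanting the logarithmic derivative of the eigenfunction of the ball onto level sets, and also Lemma~\ref{lem:ball}. (Zero extension in $BV$ is used with this method in \cite{DTT}.) There one derives a level set formula from the equation for the first eigenfunction, and then shows that a favourable level exists. We integrate over all levels at once. The eigenvalue equation is then replaced by Young's inequality, and the argument applies to every Sobolev function.

Section~\ref{sec:higher} shows that the proposition also gives a quick proof of the result of \cite{K2} on higher eigenvalues. We first fix our conventions, which follow \cite{K2}.

\begin{remark}\label{rem:conv}
(i) The letter $U$ always denotes a bounded, connected Lipschitz domain. For $u\in W^{1,p}(U)$, $u\neq0$, we write
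\[
E(u):=\int_U|\nabla u|^p\,dx+\alpha\int_{\partial U}|u|^p\,d\sigma,
\qquad Q(u):=\frac{E(u)}{\int_U|u|^p\,dx}.
\]
Eigenfunctions are weak solutions of \eqref{eq:robin}, and $\lambda_1(U)=\min Q>0$. The second Ljusternik--Schnirelman eigenvalue $\lambda_2(U)$ is the least eigenvalue above $\lambda_1(U)$ (see \cite{Le,K2}). We use only that it is an eigenvalue and exceeds $\lambda_1(U)$.

(ii) A domain $\Omega$ is a union of at most countably many such components $U$, whose mutual distances have a positive lower bound. Its eigenvalues are those of all the components, listed together in increasing order with multiplicity. Two domains are identified if their components can be paired off by rigid motions.

(iii) We write $\ell(m)$ for the first eigenvalue of a ball of volume $m$, and $D_k$ for the disjoint union of $k$ balls of volume $M/k$. Thus $\lambda_k(D_k)=\ell(M/k)$. The appendix proves three standard facts that we use, among them that $\ell$ is strictly decreasing.
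\end{remark}

\section{The second eigenvalue}\label{sec:second}

Throughout this section $p$, $\alpha$ and $M$ are fixed, and $q:=p/(p-1)$.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^N$ be as in Remark~\ref{rem:conv}(ii), with $|\Omega|=M$. Then $\lambda_2(\Omega)\ge\lambda_2(D_2)$, and equality holds if and only if $\Omega=D_2$.
\end{theorem}

We deduce this from the following statement, in which $u$ need not solve any equation.

\begin{proposition}\label{prop:key}
Let $u\in W^{1,p}(U)$ be nonnegative, with $m:=|\{u>0\}|>0$. Then $Q(u)\ge\ell(m)$. If equality holds, then $u>0$ almost everywhere in $U$, and $U$ is a ball.
\end{proposition}

In particular $\lambda_1(U)\ge\ell(|U|)$, with equality only for a ball. Since $\ell(m)\to\infty$ as $m\to0$, the ordering in Remark~\ref{rem:conv}(ii) makes sense even for infinitely many components.

\begin{proof}[Proof of Theorem~\ref{th:main}]
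There are components $U_1,U_2$ of $\Omega$, possibly equal, and nonzero functions $0\le u_i\in W^{1,p}(U_i)$ such that the sets $\{u_i>0\}$ are disjoint and $Q(u_i)\le\lambda_2(\Omega)$. Indeed, if the first two eigenvalues of $\Omega$ come from different components, take the moduli of their first eigenfunctions. Otherwise $\lambda_2(\Omega)=\lambda_2(U)$ for some component $U$, and a corresponding eigenfunction $\psi$ changes sign (Lemma~\ref{lem:sign}). Testing its equation with $\psi^\pm$ gives $Q(\psi^\pm)=\lambda_2(\Omega)$, so we take $\psi^+$ and $\psi^-$.

The volumes $m_i:=|\{u_i>0\}|$ satisfy $m_1+m_2\le M$. By Proposition~\ref{prop:key},
\[
\lambda_2(\Omega)\ge\max_i Q(u_i)\ge\max_i\ell(m_i)\ge\ell(M/2)=\lambda_2(D_2).
\]
If equality holds, then $m_1=m_2=M/2$ because $\ell$ is strictly decreasing, and $Q(u_i)=\ell(m_i)$ for both $i$. So each $U_i$ is a ball on which $u_i>0$ almost everywhere. These balls are therefore distinct and have volume $M/2$ each, which leaves no room for another component. Hence $\Omega=D_2$. The converse is clear.
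\end{proof}

Before proving the proposition we recall two classical facts about the perimeter $P$ in $\R^N$. First, if $0\le v\in W^{1,1}(U)$, then
\begin{equation}\label{eq:coarea}
\int_U|\nabla v|\,dx+\int_{\partial U}v\,d\sigma=\int_0^\infty P(\{v>s\})\,ds.
\end{equation}
This is the coarea formula for the extension of $v$ by zero, whose total variation is the left-hand side \cite[Sections~5.4 and~5.5]{EG}. Second, a set of finite positive volume has at least the perimeter of a ball of the same volume, with equality only if it is a ball up to a null set (\cite[Theorem~14.1]{Ma}; the case $N=1$ is elementary).

We also need one lemma about the ball, known from \cite[Proposition~2.8]{DF} and \cite{BD}. We write $B_r$ for the open ball of radius $r$ about the origin.

\begin{lemma}\label{lem:ball}
Let $\lambda=\lambda_1(B_R)$. There is a continuous, strictly increasing function $b$ on $[0,R]$ with $b(0)=0$, $b(R)=\alpha$ and
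\begin{equation}\label{eq:flux}
b(r)P(B_r)=\int_{B_r}\bigl(\lambda+(p-1)b(|x|)^q\bigr)\,dx,\qquad 0<r\le R.
\end{equation}
\end{lemma}

\begin{proof}
The first eigenfunction $z$ of $B_R$ may be taken positive and radial, and is $C^1$ on the closed ball \cite[Sections~2 and~3]{DF}. Its equation integrates to
\[
-r^{N-1}|z'|^{p-2}z'=\lambda\int_0^r s^{N-1}z^{p-1}\,ds.
\]
Hence $b:=(-z'/z)^{p-1}$ is positive on $(0,R]$, vanishes at $0$, and satisfies
\[
(r^{N-1}b)'=r^{N-1}\bigl(\lambda+(p-1)b^q\bigr).
\]
Integrating gives \eqref{eq:flux}, and the boundary condition reads $b(R)=\alpha$. Differentiating $b'=\lambda+(p-1)b^q-(N-1)b/r$, we get
\[
b''\ge\Bigl(pb^{q-1}-\frac{N-1}{r}\Bigr)b'\qquad\text{on }(0,R].
\]
So once $b'$ is positive it stays positive. Since $b(0)=0<b(r)$ for $r>0$, it is positive at points arbitrarily close to $0$, and therefore on all of $(0,R]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
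Choose $R$ with $|B_R|=m$, and let $\lambda=\ell(m)$ and $b$ be as in Lemma~\ref{lem:ball}. Put $w:=u^p\in W^{1,1}(U)$ and $T:=\operatorname{ess\,sup}w\le\infty$. For $t\ge0$ define $\rho(t)\in[0,R]$ by $|B_{\rho(t)}|=|\{w>t\}|$, and set
\[
\varphi(t):=b(\rho(t)),\qquad G(t):=\int_0^t\varphi(s)\,ds,\qquad v:=G(w).
\]
The function $\varphi$ is nonincreasing, takes values in $[0,\alpha]$, and is positive exactly on $[0,T)$. Thus $0\le v\le\alpha u^p$ in $U$, and so also for the traces. The chain rule for Lipschitz functions \cite[Theorem~2.1.11]{Zi} gives $v\in W^{1,1}(U)$ and $\nabla v=\varphi(w)\nabla w$ almost everywhere. (The jumps of $\varphi$ are countable, and $\nabla w=0$ almost everywhere on their preimage.) By Young's inequality,
\begin{equation}\label{eq:young}
|\nabla v|=p\,|\nabla u|\,u^{p-1}\varphi(w)\le|\nabla u|^p+(p-1)\,w\,\varphi(w)^q,
\end{equation}
with equality only where $|\nabla u|=u\,\varphi(w)^{q-1}$.

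Let $w^*$ be the Schwarz symmetrisation of $w$, so that $\{w^*>t\}=B_{\rho(t)}$ for all $t\ge0$. A point $x\in B_R\setminus\{0\}$ does not belong to $\{w^*>w^*(x)\}$. Hence $|x|\ge\rho(w^*(x))$, and as $b$ is increasing,
\begin{equation}\label{eq:rearr}
b(|x|)\ge\varphi(w^*(x)).
\end{equation}
Note also that $\{v>G(t)\}=\{w>t\}$ for $0\le t<T$, and that $v\le G(T)$. We now compute:
\begin{align*}
E(u)+(p-1)&\int_U w\,\varphi(w)^q\,dx\\
&\ge\int_U|\nabla v|\,dx+\int_{\partial U}v\,d\sigma
&&\text{by \eqref{eq:young} and }v\le\alpha u^p\\
&=\int_0^T P(\{w>t\})\,\varphi(t)\,dt
&&\text{by \eqref{eq:coarea}, }s=G(t)\\
&\ge\int_0^T P(B_{\rho(t)})\,b(\rho(t))\,dt
&&\text{by isoperimetry}\\
&=\int_{B_R}w^*\bigl(\lambda+(p-1)b(|x|)^q\bigr)\,dx
&&\text{by \eqref{eq:flux} and Fubini}\\
&\ge\int_{B_R}w^*\bigl(\lambda+(p-1)\varphi(w^*)^q\bigr)\,dx
&&\text{by \eqref{eq:rearr}}\\
&=\int_U w\bigl(\lambda+(p-1)\varphi(w)^q\bigr)\,dx
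&&\text{by equimeasurability.}
\end{align*}
The integral of $w\varphi(w)^q$ is finite, since $\varphi\le\alpha$. Cancelling it leaves $E(u)\ge\lambda\int_Uu^p\,dx$, which is the required inequality.

Suppose now that $Q(u)=\lambda$, so that every step above is an equality. Equality in \eqref{eq:young} gives $|\nabla u|\le\alpha^{q-1}u$ almost everywhere. By Lemma~\ref{lem:pos}, $u>0$ almost everywhere in $U$. Equality in the isoperimetric step shows that $\{w>t\}$ is a ball, up to a null set, for almost every $t\in(0,T)$. Along a sequence of such levels $t_n\downarrow0$ these balls are nested and have radii at most $R$. Their union is thus a ball, and it agrees with $U$ up to a null set. The ball and $U$ then have the same closure. Being Lipschitz, each is the interior of its closure, so they coincide.
\end{proof}

\section{On the higher eigenvalues}\label{sec:higher}

Here $p=2$ and $k\ge3$. The following is \cite[Theorem~3.1(i)]{K2}.

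\begin{theorem}\label{th:higher}
Let $\Omega\ne D_k$ be as in Remark~\ref{rem:conv}(ii), with $|\Omega|=M$. Then $\lambda_k(\Omega)>\lambda_k(D_k)$ for all sufficiently small $\alpha>0$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_j$, $0\le j\le k$, be the components of volume at least $M/k$. By Proposition~\ref{prop:key}, all eigenvalues of the other components exceed $\ell(M/k)$. Each $\lambda_2(U_i)$ is at least the second Neumann eigenvalue of $U_i$, which is positive. On the other hand, a constant test function shows that $\ell(M/k)\to0$ as $\alpha\to0$. So for small $\alpha$ we have $\lambda_2(U_i)>\ell(M/k)$ for every $i$.

If $\lambda_k(\Omega)\le\ell(M/k)$ for such an $\alpha$, it follows that $j=k$ and $\lambda_1(U_i)\le\ell(M/k)$ for all $i$. Then $|U_i|=M/k$, and each $U_i$ is a ball by Proposition~\ref{prop:key}. This contradicts $\Omega\ne D_k$.
\end{proof}

\begin{remark}
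As in \cite{K2}, it follows that no domain minimises $\lambda_k$ for every $\alpha$ if some Lipschitz domain $V$ of volume $M$ has a smaller $k$th Dirichlet eigenvalue $\mu_k$ than $D_k$. The only candidate is $D_k$, but $\lambda_k(V)\le\mu_k(V)$, while $\lambda_k(D_k)\to\mu_k(D_k)$ as $\alpha\to\infty$. For $N=2$ and $k=3$ one can take $V$ to be a disc, since the Bessel zeros satisfy $j_{1,1}^2<3j_{0,1}^2$.
\end{remark}

\appendix

\section{Some standard facts}

None of the following is new. We include the proofs to show that Lipschitz boundaries suffice and that no regularity theory is involved.

\begin{lemma}\label{lem:scale}
The function $\ell$ is strictly decreasing, and $\ell(m)\to\infty$ as $m\to0$.
\end{lemma}

\begin{proof}
Dilating a function and its domain by $\tau>1$ multiplies the gradient and boundary parts of $Q$ by $\tau^{-p}$ and $\tau^{-1}$ respectively. Hence $0<\ell(\tau^Nm)\le\ell(m)/\tau$.
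\end{proof}

\begin{lemma}\label{lem:pos}
Let $0\le u\in W^{1,p}(U)$, $u\ne0$. If $\nabla u/(u+\varepsilon)$ stays bounded in $L^p(U)$ as $\varepsilon\downarrow0$, then $u>0$ almost everywhere.
\end{lemma}

\begin{proof}
The functions $\log(1+u/\varepsilon)$ vanish on $\{u=0\}$, and their gradients are bounded in $L^p$. If $|\{u=0\}|>0$, they are themselves bounded in $L^p$, by Poincar\'e's inequality on the connected domain $U$. But they increase to $\infty$ on $\{u>0\}$.
\end{proof}

\begin{lemma}\label{lem:sign}
An eigenfunction on $U$ with eigenvalue $\lambda>\lambda_1(U)$ changes sign.
\end{lemma}

\begin{proof}
This is the usual Picone argument (cf.~\cite{AH}). Suppose that $\psi\ge0$ is an eigenfunction with eigenvalue $\lambda>0$. Put $X:=\nabla\psi/(\psi+\varepsilon)$ and $\theta:=(\psi/(\psi+\varepsilon))^{p-1}$. For $f\in C^1(\overline U)$, testing with $|f|^p(\psi+\varepsilon)^{1-p}$ gives
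\begin{multline*}
\lambda\int_U\theta|f|^p\,dx=\int_U\bigl(p|fX|^{p-2}fX\cdot\nabla f-(p-1)|fX|^p\bigr)\,dx\\
+\alpha\int_{\partial U}\theta|f|^p\,d\sigma.
\end{multline*}
The choice $f=1$ yields $(p-1)\int_U|X|^p\,dx\le\alpha\,\sigma(\partial U)$, so $\psi>0$ almost everywhere by Lemma~\ref{lem:pos}. For general $f$, the right-hand side is at most $E(f)$ by Young's inequality. Letting $\varepsilon\downarrow0$, we obtain $\lambda\int_U|f|^p\,dx\le E(f)$. By density, $\lambda\le\lambda_1(U)$.
\end{proof}

\end{document}
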